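\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb,mathtools}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\jb}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{assum}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[A short proof of the mKdV approximation for FPUT]{A short proof of the long-time mKdV approximation of FPUT solutions with non-zero limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Norton and Wayne showed that small, long waves in the Fermi-Pasta-Ulam-Tsingou (FPUT) lattice with potential $\frac12x^2-\frac1{24}x^4$ are approximated by a defocusing modified KdV wave, which may be a kink, together with a counter-propagating Gardner wave. The $\ell^2$ error is $\mcO(\epsilon^{5/2})$ for times of order $\epsilon^{-3}$. We give a short, self-contained proof. It needs no corrector for the interaction of the waves, no order-by-order construction of the velocity, and one derivative less. The same estimate gives their single-wave theorem for times of order $\epsilon^{-3}|\log\epsilon|$. For negative times the Gardner wave must be placed on the opposite background, and we show by an example that this correction to the original statement is necessary.
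\end{abstract}

\maketitle

\section{Introduction}

Long waves in the Fermi-Pasta-Ulam-Tsingou (FPUT) lattice are governed by equations of Korteweg-de Vries (KdV) type. In terms of the strains $u_n$ and the interaction potential $V$, the lattice is
\begin{equation}\label{fput}
\ddot u_n=V'(u_{n+1})-2V'(u_n)+V'(u_{n-1}),\qquad n\in\Z .
\end{equation}
For $V'''(0)\neq0$, Schneider and Wayne \cite{SW} proved that waves of amplitude $\epsilon^2$ and length $\epsilon^{-1}$ follow two uncoupled KdV equations for times of order $\epsilon^{-3}$. Their energy method has been extended to periodic and to certain random lattices \cite{GMWZ,MW}. Khan and Pelinovsky \cite{KP} treated a single generalized KdV wave and gained a factor $|\log\epsilon|$ in the time scale. Dispersive methods now give the KdV limit for rough data \cite{HKY,KL,HJ}. All of these results concern waves which decay at spatial infinity.

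Here we take
\begin{equation*}
V(x)=\tfrac12x^2-\tfrac1{24}x^4 .
\end{equation*}
The limiting equation is then the defocusing modified KdV (mKdV) equation. Its kinks have different limits $f_\pm$ at $\pm\infty$, and they play a role in numerical studies of recurrence \cite{PRC}. Norton and Wayne \cite[Theorem~5.1]{NW} proved an approximation theorem which admits such waves: the lattice follows an mKdV wave moving left plus a Gardner wave moving right. For a single wave they also reached the logarithmically longer time scale \cite[Theorem~6.1]{NW}. Their proof is the only one we know. It adds to the ansatz a corrector, defined by an inhomogeneous wave equation and bounded with the Fourier transform. It then constructs three velocity profiles by matching powers of $\epsilon$, and expands two residuals term by term.

We prove both theorems without these constructions. Three observations replace them.
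\begin{enumerate}
\item Once its background is added, the Gardner wave solves the mirror image of the equation for the mKdV wave. One short computation therefore handles both waves and isolates their interaction as a single product.
\item The sum of the waves satisfies a conservation law. Local averages of its density and flux solve the first lattice equation \emph{exactly}. This supplies the velocity and leaves one residual, which is estimated in $L^2(\R)$.
\item The energy estimate involves only the time integral of the residual. The interaction has size $\epsilon^{7/2}$ in $\ell^2$ and lasts for a time of order $\epsilon^{-1}$. It costs $\epsilon^{5/2}$, which is the permitted error, so it need not be corrected.
\end{enumerate}
Apart from local existence for ODEs and Sobolev embedding, the tools are Taylor's formula and the inequalities of Cauchy--Schwarz and Gr\"onwall.

Several ingredients are borrowed. The modulation equations and the conditions on the data come from \cite{NW}. That the interaction is integrable in time is used in \cite{SW,NW} to bound the corrector. The relation between the Gardner and mKdV equations is classical. Averaging over a lattice cell is a familiar device for traveling waves \cite{HM}, and convolution with the hat function is used by Ortner and Theil \cite{OT} for the Cauchy--Born limit. Our energy is the one in \cite[Section~3]{MW}, which follows \cite{GMWZ}; it is a lattice form of the relative entropy of \cite{D}. The exchange of accuracy for a logarithm in time is taken from \cite{KP}.

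One correction to the statement is needed. In \cite[Theorem~5.1]{NW} the Gardner equation with background $f_+$ is used for both signs of $t$. For $t<0$, however, the Gardner wave lies to the left of the mKdV wave, where the background is $f_-$. We prove the theorem with $f_+$ for $t\geq0$ and with $f_-$ for $t\le0$, and we show that it is false in general with $f_+$ for $t\le0$.

Section~\ref{sec:ansatz} introduces the two waves and the system solved by their sum. Section~\ref{sec:lattice} transfers this system to the lattice, and Section~\ref{sec:estimates} estimates the residual, the energy and the initial error. The two theorems are stated and proved in Sections~\ref{sec:main} and~\ref{sec:log}. The counterexample, on which nothing else depends, is in Appendix~\ref{sec:example}.

\section{The Two-Wave Ansatz}\label{sec:ansatz}

Let $f(X,T)$ solve the defocusing mKdV equation
\begin{equation}\label{mkdv}
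f_T=\tfrac1{24}f_{XXX}-\tfrac1{12}(f^3)_X
\end{equation}
with limits $f_\pm$ as $X\to\pm\infty$. The Gardner wave $g(X,T)$ and its speed $c$ satisfy
\begin{equation}\label{gardner}
g_T=-\tfrac1{24}g_{XXX}+\tfrac1{12}(g^3+3f_+g^2)_X,\qquad c=1-\tfrac14\epsilon^2f_+^2 .
\end{equation}
The goal is to approximate $u$ and $\dot u$ by
\begin{equation}\label{ansatz}
\begin{aligned}
\bar u_n(t)&=\epsilon f(\epsilon(n+t),\epsilon^3t)+\epsilon g(\epsilon(n-ct),\epsilon^3t),\\
\bar v_n(t)&=\epsilon^2f_X(\epsilon(n+t),\epsilon^3t)-\epsilon^2g_X(\epsilon(n-ct),\epsilon^3t).
\end{aligned}
\end{equation}
Write $\jb X=(1+X^2)^{1/2}$, and let $\mcX^k$ be the space with norm $\|f\|_{L^\infty}+\|f'\|_{H^{k-1}}$. By Sobolev embedding, $\mcX^5\subset W^{4,\infty}$.

\begin{assum}\label{A1}
The functions $f\in C([0,\tau_0],\mcX^5)$ and $g\in C([0,\tau_0],H^5)$ solve \eqref{mkdv} and \eqref{gardner}. There is $\delta>0$ such that, at every time $T$ in this interval,
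\begin{gather}
\|f\|_{\mcX^5}+\|g\|_{H^5}\le\delta,\label{size}\\
|\partial_X^j(f-f_\pm)|+|\partial_X^jg|\le\delta\jb X^{-2}\qquad\text{for }\pm X\ge0,\quad 0\le j\le3.\label{decay}
\end{gather}
\end{assum}

\begin{rem}\label{rem:spaces}
This is weaker than \cite[Assumption~1]{NW}. There $w_\pm(f-f_\pm)$ is continuous in time with values in $\mcX^6$, and $\jb X^2g$ with values in $H^6$. The weights $w_\pm\geq1$ are smooth, equal to $\jb X^2$ for $\pm X>1$ and to $1$ for $\pm X<0$. Each of the three weights $w$ satisfies $|\partial^j(1/w)|\le C_j/w$ and $(1/w)'\in H^5$. So \eqref{size} and \eqref{decay} follow from Sobolev embedding and the Leibniz rule.
\end{rem}

Through Section~\ref{sec:estimates}, Assumption~\ref{A1} is in force and $0\le t\le t_0:=\tau_0\epsilon^{-3}$. Constants $C$ depend only on $\delta$, and in particular not on $\tau_0$. We take $\epsilon\in(0,1)$ small in terms of $\delta$ alone; in particular $c\ge\frac12$.

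Set
\begin{equation*}
\alpha(x,t)=f(x+\epsilon t,\epsilon^3t),\qquad \beta(x,t)=f_++g(x-c\epsilon t,\epsilon^3t),
\end{equation*}
and $P(v)=\frac1{24}v_{xx}-\frac1{12}v^3$. Since $\beta^3=f_+^3+3f_+^2g+3f_+g^2+g^3$, equations \eqref{mkdv} and \eqref{gardner} become
\begin{equation}\label{mirror}
\alpha_t=\epsilon\big(\alpha+\epsilon^2P(\alpha)\big)_x,\qquad
\beta_t=-\epsilon\big(\beta+\epsilon^2P(\beta)\big)_x .
\end{equation}
Define the density, the flux and the interaction by
\begin{gather*}
W=\alpha+\beta-f_+,\qquad Z=\alpha-\beta+\epsilon^2\big(P(\alpha)-P(\beta)\big),\\
I=(\alpha-f_+)(\beta-f_+)(\alpha+\beta).
\end{gather*}
The pair $(W,Z)$ solves a forced Boussinesq system.

\begin{lem}\label{lem:bouss}
The derivatives $W_t$ and $Z_t$ belong to $C([0,t_0],L^2)$, and
\begin{equation}\label{bouss}
W_t=\epsilon Z_x,\qquad
Z_t=\epsilon\Big(W+\frac{\epsilon^2}{12}W_{xx}-\frac{\epsilon^2}6W^3\Big)_x+\frac{\epsilon^3}2I_x+\epsilon^5S,
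\end{equation}
where $\|S\|_{L^2}\le C$ and $\|I_x\|_{L^2}\le C\jb{\epsilon t}^{-3/2}$.
\end{lem}

\begin{proof}
The first equation is the sum of the equations \eqref{mirror}. These also show that $\alpha_t,\beta_t\in C([0,t_0],H^2)$, which gives the stated regularity and justifies the chain rule below. With $L_v=\frac1{24}\partial_x^2-\frac14v^2$ we have $P(v)_t=L_vv_t$ and $P(v)_x=L_vv_x$. Hence \eqref{mirror} gives
\begin{equation*}
\big(P(\alpha)-P(\beta)\big)_t=\epsilon\big(P(\alpha)+P(\beta)\big)_x+\epsilon^3S,\qquad
S:=L_\alpha\big[P(\alpha)_x\big]+L_\beta\big[P(\beta)_x\big].
\end{equation*}
By \eqref{size}, $P(\alpha)_x$ and $P(\beta)_x$ are bounded in $H^2$, so $\|S\|_{L^2}\le C$. Using \eqref{mirror} again for $(\alpha-\beta)_t$, we get
\begin{equation*}
Z_t=\epsilon\big(W+2\epsilon^2P(\alpha)+2\epsilon^2P(\beta)\big)_x+\epsilon^5S .
\end{equation*}
This is \eqref{bouss}, because $W^3=\alpha^3+\beta^3-f_+^3+3I$.

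Put $s=\epsilon t\ge0$. The decay of $g$ in \eqref{decay} gives $|I_x|\le C\jb{x-cs}^{-2}$, and the $L^2$ norm of this bound over $x\le0$ is at most $C\jb s^{-3/2}$. For $x\ge0$ we also have $|\alpha-f_+|+|\alpha_x|\le C\jb s^{-2}$, so there $|I_x|\le C\jb s^{-2}\jb{x-cs}^{-2}$. The bound on $\|I_x\|_{L^2}$ follows.
\end{proof}

\section{Setup of the Error Equations}\label{sec:lattice}

We write \eqref{fput} as
\begin{equation}\label{system}
\dot u_n=q_{n+1}-q_n,\qquad \dot q_n=V'(u_n)-V'(u_{n-1}).
\end{equation}
The vector field is locally Lipschitz on $\ell^\infty\times\ell^\infty$, so solutions in this space are unique. The data $(u(0),\dot u(0))$ determine $q$ up to an additive constant, which has no effect on $u$.

Let $M$ be the average over one lattice cell. It turns derivatives into differences:
\begin{equation}\label{M}
M\phi(x)=\int_{-1/2}^{1/2}\phi(x+\epsilon s)\,ds,\qquad
\epsilon M\phi'(x)=\phi(x+\tfrac\epsilon2)-\phi(x-\tfrac\epsilon2).
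\end{equation}
Our approximate solution of \eqref{system} is
\begin{equation*}
a_n(t)=\epsilon(M^2W)(\epsilon n,t),\qquad b_n(t)=\epsilon(MZ)(\epsilon n-\tfrac\epsilon2,t).
\end{equation*}
Apply \eqref{M} to $\phi=\epsilon MZ$ and to $\phi=V'(\epsilon M^2W)$. Since $W_t=\epsilon Z_x$, we obtain
\begin{equation}\label{ab}
\dot a_n=b_{n+1}-b_n,\qquad \dot b_n=V'(a_n)-V'(a_{n-1})+R_n,
\end{equation}
where
\begin{equation}\label{R}
R_n=(M\rho)(\epsilon n-\tfrac\epsilon2),\qquad \rho=\epsilon Z_t-\epsilon\big(V'(\epsilon M^2W)\big)_x .
\end{equation}
The errors $U=u-a$ and $Q=q-b$ therefore satisfy
\begin{equation}\label{error}
\dot U_n=Q_{n+1}-Q_n,\qquad \dot Q_n=\sigma_n-\sigma_{n-1}-R_n,
\end{equation}
with $\sigma_n=V'(a_n+U_n)-V'(a_n)$.

The conditions on the data are those of \cite{NW}.

\begin{assum}\label{A2}
$\displaystyle\sum_{n\in\Z}\dot u_n(0)=\epsilon(f_+-f_-)-\frac{\epsilon^3}{12}(f_+^3-f_-^3)$.
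\end{assum}

\begin{assum}\label{A3}
$\|u(0)-\bar u(0)\|_{\ell^2}+\big\|\jb n^2\big(\dot u(0)-\bar v(0)\big)\big\|_{\ell^2}\le\epsilon^{5/2}$.
\end{assum}

\section{Preliminary Estimates}\label{sec:estimates}

Every passage from the line to the lattice goes through the local integral
\begin{equation*}
\phi^*(x)=\int_{-1}^1|\phi(x+\epsilon s)|\,ds .
\end{equation*}

\begin{lem}\label{lem:avg}
Whenever the functions on the right are locally integrable, we have $|M\phi|\le\phi^*$, $|M^2\phi|\le\phi^*$, and
\begin{equation}\label{taylor}
|M^2\phi-\phi|\le\epsilon^2(\phi'')^*,\qquad
\Big|M^2\phi-\phi-\frac{\epsilon^2}{12}\phi''\Big|\le\epsilon^4(\phi^{(4)})^* .
\end{equation}
For $\phi\in L^2$ and $x_0\in\R$,
\begin{equation}\label{sample}
\|\phi^*\|_{L^2}\le2\|\phi\|_{L^2},\qquad
\|\phi^*(x_0+\epsilon\,\cdot)\|_{\ell^2}\le2\epsilon^{-1/2}\|\phi\|_{L^2}.
\end{equation}
\end{lem}

\begin{proof}
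We have $M^2\phi(x)=\int_{-1}^1(1-|s|)\phi(x+\epsilon s)\,ds$, so the first two bounds are clear. This kernel has moments $1,0,\frac16,0$ of orders $0,1,2,3$. For $|s|\le1$, the value $\phi(x+\epsilon s)$ differs from its Taylor polynomial of degree $m-1$ at $x$ by at most $\epsilon^m(\phi^{(m)})^*(x)$. Taking $m=2$ and $m=4$ gives \eqref{taylor}. For \eqref{sample}, integrate or sum the Cauchy--Schwarz bound $\phi^*(x)^2\le2\epsilon^{-1}\int_{x-\epsilon}^{x+\epsilon}\phi^2$.
\end{proof}

By Lemmas~\ref{lem:bouss} and~\ref{lem:avg}, $a-a(0)$ and $b-b(0)$ lie in $C^1([0,t_0],\ell^2)$, and $R$ lies in $C([0,t_0],\ell^2)$. Also $W$, $Z$ and $Z_x$ are bounded by \eqref{size}. Hence $a,b\in C^1([0,t_0],\ell^\infty)$, and there is $A=A(\delta)$ with
\begin{equation}\label{A}
|a_n|\le A\epsilon,\qquad|\dot a_n|\le A\epsilon^2 .
\end{equation}
Next we bound the residual and compare $a$ with the ansatz \eqref{ansatz}.

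\begin{lem}\label{lem:res}
We have
\begin{gather}
\int_0^{t_0}\|R\|_{\ell^2}\,dt\le C(1+\tau_0)\epsilon^{5/2},\label{res}\\
\|a-\bar u\|_{\ell^2}+\|\dot a-\bar v\|_{\ell^2}\le C\epsilon^{5/2},\label{close}\\
|\dot a_n(0)-\bar v_n(0)|\le C\epsilon^4\jb{\epsilon n}^{-2}.\label{close0}
\end{gather}
\end{lem}

\begin{proof}
Put $Y=M^2W$. Substituting \eqref{bouss} into \eqref{R} gives
\begin{equation*}
\rho=\epsilon^2\Big(1+\frac{\epsilon^2}{12}\partial_x^2-M^2\Big)W_x+\frac{\epsilon^4}6(Y^3-W^3)_x+\epsilon^6S+\frac{\epsilon^4}2I_x .
\end{equation*}
By Lemma~\ref{lem:avg}, the first term is $\mcO(\epsilon^6)$ in $L^2$, and $\|Y-W\|_{H^1}\le C\epsilon^2$. As $Y^2+YW+W^2$ and its derivative are bounded, the second term is also $\mcO(\epsilon^6)$ in $L^2$. Lemma~\ref{lem:bouss} bounds the other two. Thus
\begin{equation*}
\|R\|_{\ell^2}\le2\epsilon^{-1/2}\|\rho\|_{L^2}\le C\epsilon^{11/2}+C\epsilon^{7/2}\jb{\epsilon t}^{-3/2},
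\end{equation*}
and integration gives \eqref{res}.

With the right-hand sides evaluated at $x=\epsilon n$, we have
\begin{align*}
a_n-\bar u_n&=\epsilon(M^2-1)W,\\
\dot a_n-\bar v_n&=\epsilon^2(M^2-1)(\alpha-\beta)_x+\epsilon^4M^2\big(P(\alpha)-P(\beta)\big)_x .
\end{align*}
These are bounded by $\epsilon^3(W_{xx})^*$ and $C\epsilon^4h^*$ respectively, where $h=|\alpha_x|+|\beta_x|+|\alpha_{xxx}|+|\beta_{xxx}|$. Now \eqref{sample} gives \eqref{close}. At $t=0$ we have $h^*\le C\jb x^{-2}$ by \eqref{decay}, which gives \eqref{close0}.
\end{proof}

The errors are controlled by the energy of $(u,q)$ relative to $(a,b)$,
\begin{equation*}
\mcE=\sum_{n\in\Z}\Big(\tfrac12Q_n^2+V(a_n+U_n)-V(a_n)-V'(a_n)U_n\Big).
\end{equation*}

\begin{lem}\label{lem:energy}
Let $(A+1)\epsilon\le1$ and $K_0=A(A+1)$. Suppose that
\begin{equation*}
\eta:=3e^{K_0\tau_0}\Big(\|U(0)\|_{\ell^2}+\|Q(0)\|_{\ell^2}+\int_0^{t_0}\|R\|_{\ell^2}\,dt\Big)<\epsilon .
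\end{equation*}
Then \eqref{error} has a solution in $C^1([0,t_0],\ell^2\times\ell^2)$ with these data, and $\|U\|_{\ell^2}+\|Q\|_{\ell^2}\le\eta$ on $[0,t_0]$.
\end{lem}

\begin{proof}
The right-hand side of \eqref{error} is continuous in $t$ and Lipschitz on bounded subsets of $\ell^2\times\ell^2$. So a local solution exists, and it continues as long as it stays bounded.

Consider an initial time interval on which $\|U\|_{\ell^2}\le\epsilon$. For $y$ between $a_n$ and $a_n+U_n$ we have $|V'''(y)|=|y|\le(A+1)\epsilon\le 1$, and so $\frac12\le V''(y)\le1$. Taylor's formula gives
\begin{gather*}
\tfrac14\big(\|U\|_{\ell^2}^2+\|Q\|_{\ell^2}^2\big)\le\mcE\le\tfrac12\big(\|U\|_{\ell^2}^2+\|Q\|_{\ell^2}^2\big),\\
|\sigma_n-V''(a_n)U_n|\le\tfrac12(A+1)\epsilon U_n^2 .
\end{gather*}
When we differentiate $\mcE$, the terms $Q_n(\sigma_n-\sigma_{n-1})+\sigma_n(Q_{n+1}-Q_n)$ telescope. By \eqref{A}, what remains is
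\begin{equation*}
\dot\mcE=\sum_n\Big(-Q_nR_n+\dot a_n\big(\sigma_n-V''(a_n)U_n\big)\Big)\le2\|R\|_{\ell^2}\mcE^{1/2}+2K_0\epsilon^3\mcE .
\end{equation*}
Apply Gr\"onwall's inequality to $(\mcE+\nu)^{1/2}$ and let $\nu\downarrow0$. This yields $\mcE^{1/2}\le\eta/3$, whence $\|U\|_{\ell^2}+\|Q\|_{\ell^2}\le(8\mcE)^{1/2}\le\eta<\epsilon$. So $\|U\|_{\ell^2}$, which starts below $\epsilon$, never reaches $\epsilon$, and the solution extends to $[0,t_0]$.
\end{proof}

It remains to estimate the initial error.

\begin{lem}\label{lem:data}
Under Assumptions~\ref{A2} and~\ref{A3}, the additive constant in $q$ can be chosen so that $\|U(0)\|_{\ell^2}+\|Q(0)\|_{\ell^2}\le C\epsilon^{5/2}$.
\end{lem}

\begin{proof}
The bound on $U(0)$ follows from Assumption~\ref{A3} and \eqref{close}. Let $d=\dot u(0)-\dot a(0)$. By Assumption~\ref{A3}, Cauchy--Schwarz and \eqref{close0}, $d$ is summable and
\begin{equation*}
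\sum_k|k|^{1/2}|d_k|\le\epsilon^{5/2}\Big(\sum_k|k|\jb k^{-4}\Big)^{1/2}+C\epsilon^{7/2}\sum_k\jb{\epsilon k}^{-3/2}\le C\epsilon^{5/2}.
\end{equation*}
By \eqref{ab}, $\sum_n\dot a_n(0)$ telescopes to $\epsilon Z(+\infty,0)-\epsilon Z(-\infty,0)$. This is the number in Assumption~\ref{A2}, so $\sum_kd_k=0$. Since $Q_{n+1}(0)-Q_n(0)=d_n$, we may choose the constant so that
\begin{equation*}
Q_n(0)=\sum_{k<n}d_k=\sum_kd_k\big(\mathbf 1_{n>k}-\mathbf 1_{n>0}\big).
\end{equation*}
As a sequence in $n$, the last bracket has $\ell^2$ norm $|k|^{1/2}$. The triangle inequality finishes the proof.
\end{proof}

\section{Long-time approximation by two waves}\label{sec:main}

The preceding lemmas combine to give the main theorem, with explicit dependence on $\tau_0$.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{A1} hold. There are $C,K>0$, depending only on $\delta$, with the following property. Let $0<\epsilon<\epsilon_0:=(Ce^{K\tau_0})^{-2/3}$ and $t_0=\tau_0\epsilon^{-3}$, and let $(u(0),\dot u(0))$ satisfy Assumptions~\ref{A2} and~\ref{A3}. Then the unique solution $(u,q)$ of \eqref{system} lies in $C^1([0,t_0],\ell^\infty\times\ell^\infty)$, and
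\begin{equation}\label{main}
\|u(t)-\bar u(t)\|_{\ell^2}+\|\dot u(t)-\bar v(t)\|_{\ell^2}\le Ce^{K\tau_0}\epsilon^{5/2}
\end{equation}
for $t\in[0,t_0]$. The same holds on $[-t_0,0]$ if $f_+$ is replaced by $f_-$ in \eqref{gardner} and Assumption~\ref{A1} is made on $[-\tau_0,0]$.
\end{theorem}

\begin{proof}
Let $K=K_0+1$. By \eqref{res} and Lemma~\ref{lem:data}, the number $\eta$ in Lemma~\ref{lem:energy} satisfies
\begin{equation*}
\eta\le C_1(1+\tau_0)e^{K_0\tau_0}\epsilon^{5/2}\le C_1e^{K\tau_0}\epsilon^{5/2},\qquad C_1=C_1(\delta).
\end{equation*}
For $C$ large, $\epsilon<\epsilon_0$ implies both $\eta<\epsilon$ and the earlier smallness conditions on $\epsilon$. Lemma~\ref{lem:energy} then gives the solution $(u,q)=(a+U,b+Q)$ on $[0,t_0]$, with $\|U\|_{\ell^2}\le\eta$ and $\|\dot U\|_{\ell^2}\le2\|Q\|_{\ell^2}\le2\eta$. Adding \eqref{close} proves \eqref{main}.

For negative times, apply this result to $u_{-n}(-t)$, $q_{1-n}(-t)$, $f(-X,-T)$ and $g(-X,-T)$. This reflection exchanges $f_+$ and $f_-$, and it preserves the form of the equations and of the three assumptions.
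\end{proof}

\begin{rem}
By Remark~\ref{rem:spaces}, this contains \cite[Theorem~5.1]{NW} for $t\ge0$, and for both signs of $t$ when $f_+=f_-$ or $g=0$. In the remaining case it gives the corrected statement; see Proposition~\ref{prop:example}. The velocity estimates in both theorems of \cite{NW} are printed with $\epsilon f_X$. Assumption~3 there shows that $\epsilon^2f_X$ is meant, as in \eqref{ansatz}.
\end{rem}

\section{Longer times for kink-like solutions}\label{sec:log}

A single wave has no interaction term, so it needs to be localized only initially.

\begin{assum}\label{A4}
The function $f\in C(\R,\mcX^5)$ solves \eqref{mkdv}, and $g=0$. The bound \eqref{size} holds for all $T\in\R$, and \eqref{decay} holds at $T=0$.
\end{assum}

\begin{theorem}\label{thm:log}
Let Assumption~\ref{A4} hold and fix $r\in(0,\frac32)$. There are $C,K>0$ depending only on $\delta$, and $\epsilon_0>0$ depending only on $\delta$ and $r$, with the following property. Let $0<\epsilon<\epsilon_0$ and $t_0=rK^{-1}\epsilon^{-3}|\log\epsilon|$, and let the data satisfy Assumptions~\ref{A2} and~\ref{A3}. Then the unique solution of \eqref{system} lies in $C^1([-t_0,t_0],\ell^\infty\times\ell^\infty)$, and
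\begin{equation*}
\|u(t)-\bar u(t)\|_{\ell^2}+\|\dot u(t)-\bar v(t)\|_{\ell^2}\le C\epsilon^{5/2-r},\qquad|t|\le t_0 .
\end{equation*}
\end{theorem}

\begin{proof}
At times $T\neq0$, condition \eqref{decay} was used only to bound $I_x$, and now $I=0$. So Theorem~\ref{thm:main} holds in both time directions for every $\tau_0$, with the same $C$ and $K$. Take $\tau_0=rK^{-1}|\log\epsilon|$. Then $e^{K\tau_0}=\epsilon^{-r}$, and the smallness condition reads $C\epsilon^{3/2-r}<1$.
\end{proof}

This contains \cite[Theorem~6.1]{NW}, where $r<\frac12$. That theorem is the basis of the discussion of meta-stability of kink-like solutions in \cite[Section~6]{NW}.

\appendix

\section{A counterexample for negative times}\label{sec:example}

Here we use a result of Kato \cite{Kato}: if $p$ is a real polynomial and $v_0$ belongs to the Schwartz space $\mathcal S$, then $v_T+v_{XXX}+p(v)v_X=0$ has a solution $v\in C([-\tau,\tau],\mathcal S)$ with $v(\cdot,0)=v_0$, for some $\tau>0$.

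Take the kink $f=\tanh(X-T/12)$, so that $f_\pm=\pm1$, and let $g_0=e^{-X^2}$. Let $g^+$ solve \eqref{gardner}, and let $g^-$ solve it with $f_-$ in place of $f_+$, both with initial value $g_0$. After rescaling time, Kato's theorem provides $g^\pm\in C([-\tau_0,\tau_0],\mathcal S)$ for some $\tau_0>0$. In particular $(f,g^+)$ satisfies \cite[Assumption~1]{NW}. Let $\bar u^\pm$ be the ansatz \eqref{ansatz} built from $g^\pm$. The speed $c$ and the values $\bar u(0)$, $\bar v(0)$ are the same for both signs.

\begin{prop}\label{prop:example}
There are $T\in(-\tau_0,0)$ and $\mu>0$ such that, for every small $\epsilon$, some solution whose data satisfy Assumptions~\ref{A2} and~\ref{A3} has
\begin{equation*}
\|u(t)-\bar u^+(t)\|_{\ell^2}\ge\mu\epsilon^{1/2}\qquad\text{at }t=T\epsilon^{-3}.
\end{equation*}
\end{prop}

\begin{proof}
Let $u(0)=\bar u(0)$ and $\dot u_n(0)=\bar v_n(0)+m\mathbf 1_{n=0}$, where $m=\sum_n(\dot a_n(0)-\bar v_n(0))$. Then $\sum_n\dot u_n(0)=\sum_n\dot a_n(0)$, which is Assumption~\ref{A2}. By \eqref{close0}, $|m|\le C\epsilon^3$, so Assumption~\ref{A3} holds for small $\epsilon$.

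At time zero $(g^+-g^-)_T=\frac12(g_0^2)_X\not\equiv0$. Hence there is $T\in(-\tau_0,0)$ at which $|g^+-g^-|$ has a positive lower bound on some interval. For $t=T\epsilon^{-3}$, that interval contains at least a constant times $\epsilon^{-1}$ of the points $\epsilon(n-ct)$. So $\|\bar u^+(t)-\bar u^-(t)\|_{\ell^2}\ge2\mu\epsilon^{1/2}$ for some $\mu>0$. On the other hand, Theorem~\ref{thm:main} gives $\|u(t)-\bar u^-(t)\|_{\ell^2}=\mcO(\epsilon^{5/2})$, and the claim follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{D} C.~M. Dafermos, \emph{The second law of thermodynamics and stability}, Arch. Rational Mech. Anal. \textbf{70} (1979), 167--179.

\bibitem{GMWZ} J.~Gaison, S.~Moskow, J.~D. Wright and Q.~Zhang, \emph{Approximation of polyatomic FPU lattices by KdV equations}, Multiscale Model. Simul. \textbf{12} (2014), 953--995.

\bibitem{HM} M.~Herrmann and A.~Mikikits-Leitner, \emph{KdV waves in atomic chains with nonlocal interactions}, arXiv:1503.02307 (2015).

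\bibitem{HJ} Y.~Hong and J.~Jang, \emph{Long-time Korteweg-de Vries approximation for the Fermi-Pasta-Ulam-Tsingou system}, arXiv:2609.30668 (2026).

\bibitem{HKY} Y.~Hong, C.~Kwak and C.~Yang, \emph{Korteweg--de Vries limit for the Fermi--Pasta--Ulam system}, arXiv:1912.11992 (2019).

\bibitem{Kato} T.~Kato, \emph{On the Cauchy problem for the (generalized) Korteweg-de Vries equation}, Studies in Applied Mathematics, Adv. Math. Suppl. Stud. \textbf{8}, Academic Press, 1983, 93--128.

\bibitem{KP} A.~Khan and D.~E. Pelinovsky, \emph{Long-time stability of small FPU solitary waves}, Discrete Contin. Dyn. Syst. \textbf{37} (2017), 2065--2075.

\bibitem{KL} H.~Koch and R.~Liu, \emph{The Fermi-Pasta-Ulam system and the Korteweg-de Vries equation: a low-regularity continuum limit}, arXiv:2609.27190 (2026).

\bibitem{MW} J.~A. McGinnis and J.~D. Wright, \emph{Approximation of (some) random FPUT lattices by KdV equations}, Phys. D \textbf{463} (2024), 134154.

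\bibitem{NW} T.~Norton and C.~E. Wayne, \emph{Long-time approximations of small-amplitude, long-wavelength FPUT solutions}, arXiv:2306.14999 (2023).

\bibitem{OT} C.~Ortner and F.~Theil, \emph{Nonlinear elasticity from atomistic mechanics}, arXiv:1202.3858 (2012).

\bibitem{PRC} S.~D. Pace, K.~A. Reiss and D.~K. Campbell, \emph{The $\beta$ Fermi-Pasta-Ulam-Tsingou recurrence problem}, Chaos \textbf{29} (2019), 113107.

\bibitem{SW} G.~Schneider and C.~E. Wayne, \emph{Counter-propagating waves on fluid surfaces and the continuum limit of the Fermi-Pasta-Ulam model}, International Conference on Differential Equations (Berlin, 1999), World Scientific, 2000, 390--404.

\end{thebibliography}

\end{document}
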